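\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\wto}{\rightharpoonup}

\title[A short proof of the dispersive profile decomposition]
{A short proof of the profile decomposition for the Sobolev-Strichartz inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fanelli and Visciglia which decomposes a bounded sequence in $\dot H^s$ into profiles of a homogeneous, possibly matrix-valued, propagator. The tools are Plancherel's identity, H\"older's inequality and weak compactness. The same proof covers the endpoint norm $L^\infty_tL^{2d/(d-2s)}_x$, which their theorem omits, and bounds the remainder by a negative power of the number of profiles.
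\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The embedding $\dot H^s(\R^d)\subset L^{2^*}(\R^d)$, where $0<s<d/2$ and $2^*=2d/(d-2s)$, is invariant under translations and dilations, and is therefore not compact. Following the work of Lions \cite{L}, Solimini \cite{S} (for $s=1$) and G\'erard \cite{G} showed that these symmetries are the only obstruction. Up to a subsequence and an error which is small in $L^{2^*}$, a bounded sequence is a sum of translated and dilated profiles. The corresponding results for Strichartz estimates are due to Bahouri and G\'erard \cite{BG} for the wave equation and to Keraani \cite{K} for the Schr\"odinger equation. Fanelli and Visciglia \cite{FV} extended them to a general class of systems, which we now describe.

Functions take values in $\C^N$, the Fourier transform is unitary, and
\[
\|f\|^2:=\|f\|^2_{\dot H^s}=\int_{\R^d}|\xi|^{2s}|\widehat f(\xi)|^2\,d\xi,
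\qquad \sigma:=\frac d2-s .
\]
Let $\LL(\xi)$ be a measurable function with values in the hermitian $N\times N$ matrices, and let $e^{it\LL(D)}$ be the Fourier multiplier with symbol $e^{it\LL(\xi)}$. We write $Ef(t,x):=(e^{it\LL(D)}f)(x)$. The hypotheses of \cite{FV} are:
\begin{itemize}
\item[(H1)] $0<s<d/2$, and $Ef$ is the solution of $i\partial_tu+\LL(D)u=0$ with datum $f\in\dot H^s$;
\item[(H2)] $e^{it\LL(D)}$ is unitary on $\dot H^s$;
\item[(H3)] for some $\alpha\in\R$, $\LL(\lambda\xi)=\lambda^\alpha\LL(\xi)$ whenever $\lambda>0$;
\item[(H4)] $\|Ef\|_{L^p_tL^q_x}\leq C\|f\|$ on $\dot H^s$, for some pair $2\leq p<q\leq\infty$.
\end{itemize}
A pair $(\tilde p,\tilde q)$ is called \emph{admissible} if
\begin{equation}\label{eq:admis}
\frac\alpha{\tilde p}+\frac d{\tilde q}=\sigma .
\end{equation}
Testing (H4) on the dilates of one function shows that $(p,q)$ is admissible. For $g=(h,\tau,y)$ in $G:=(0,\infty)\times\R\times\R^d$, put
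\begin{equation}\label{eq:action}
(gf)(x):=h^{-\sigma}\Big(e^{i\tau h^{-\alpha}\LL(D)}f\Big)\Big(\frac{x-y}h\Big).
\end{equation}

\begin{thm}[Fanelli-Visciglia {\cite[Theorem 1.2]{FV}}]\label{thm:FV}
Assume (H1)--(H4), and let $(u_n)$ be bounded in $\dot H^s$. After passing to a subsequence, one can find $U^j\in\dot H^s$ and $g^j_n=(h^j_n,t^j_n,x^j_n)\in G$, for $j\geq1$, with the following properties. For $j\neq m$,
\begin{equation}\label{eq:ortog}
\frac{h^m_n}{h^j_n}+\frac{h^j_n}{h^m_n}
+\frac{|t^j_n-t^m_n|}{(h^j_n)^\alpha}+\frac{|x^j_n-x^m_n|}{h^j_n}\to\infty
\qquad\text{as }n\to\infty.
\end{equation}
For every $J\geq1$, the remainder defined by
\begin{equation}\label{eq:dec}
u_n=\sum_{j=1}^Jg^j_nU^j+R^J_n
\end{equation}
satisfies
\begin{equation}\label{eq:energy}
\|u_n\|^2=\sum_{j=1}^J\|U^j\|^2+\|R^J_n\|^2+o(1)
\qquad\text{as }n\to\infty.
\end{equation}
For every admissible pair with $p<\tilde p<\infty$,
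\begin{equation}\label{eq:rest}
\lim_{J\to\infty}\limsup_{n\to\infty}
\|e^{it\LL(D)}R^J_n\|_{L^{\tilde p}_tL^{\tilde q}_x}=0 .
\end{equation}
\end{thm}

The proof in \cite{FV} has three stages. A theorem from \cite{G} splits the sequence into pieces which oscillate at a single scale. Each piece is then decomposed by a recursion, which rests on a further inequality from \cite{G}. Finally the scales are recombined by adapting the arguments of \cite{K}.

Two more direct approaches to results of this type are known. Killip and Vi\c san \cite{KV,V} extract scales and cores together by means of an inverse Strichartz inequality. Their argument, written for the Schr\"odinger equation, uses Littlewood-Paley theory and the dispersive estimate. Schindler and Tintarev \cite{ST} prove a decomposition in an abstract Hilbert space; see also Tao \cite{T} and the recent account in \cite[Chapter 1]{Sa}. To apply it one must still show that diverging symmetries tend weakly to zero, and that a sequence without profiles is small in the target norm. For the Sobolev embedding this was done by Palatucci and Pisante \cite{PP}.

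Our proof follows the plan of the second approach, but quotes none of these results. It gives the following stronger statement at no extra cost.

\begin{thm}\label{thm:main}
Assume (H1)--(H3), and assume the estimate in (H4) for some $2\leq p<\infty$ and $2\leq q\leq\infty$. Let $(u_n)$ be bounded in $\dot H^s$, and put $M:=\limsup_n\|u_n\|$. Then a subsequence admits a decomposition satisfying \eqref{eq:ortog}, \eqref{eq:dec}, \eqref{eq:energy} and
\begin{equation}\label{eq:rate}
\limsup_{n\to\infty}\|e^{it\LL(D)}R^J_n\|_{L^{\tilde p}_tL^{\tilde q}_x}
\leq CMJ^{-\kappa},
\qquad
\kappa:=\frac sd\Big(1-\frac p{\tilde p}\Big)>0,
\end{equation}
for all $J\geq1$ and all admissible pairs with $p<\tilde p\leq\infty$. Here $C$ depends only on $d$, $s$ and the constant in (H4).
\end{thm}

\begin{remark}\label{rem:simpler}
Besides avoiding the separation and recombination of scales, the proof saves work in three places.
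\begin{itemize}
\item[(a)] Orthogonality is imposed rather than proved. The usual recursion extracts each profile from the previous remainder. It then needs a second induction, or a minimal counterexample, to obtain \eqref{eq:ortog}, and a separate case when a profile vanishes. We take weak limits of $u_n$ itself, and only along parameters orthogonal to those already chosen, so both steps disappear.
\item[(b)] Concentration is detected by one linear map $\dot H^s\to\C^N$, and the estimate needed for it follows from Plancherel's identity. No Littlewood-Paley decomposition, maximal function or local compactness theorem is used.
\item[(c)] No time decay of the flow has to be established. On solutions, $G$ acts by translations and dilations of space-time, so the weak convergence $g_nf\wto0$ for diverging $g_n$ reduces to comparing sizes and supports.
\end{itemize}
\end{remark}

\begin{remark}\label{rem:credit}
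The ideas we borrow are the following. The choice of an almost largest weak limit is the exhaustion method of \cite{G,ST}. Its form in (a) is a sequential version of the use of maximal orthogonal families of profiles, for which see \cite{DS} and the nonstandard treatment in \cite{T}. Inequality \eqref{eq:sob} below is a form of the refined Sobolev inequality of G\'erard, Meyer and Oru \cite{GMO}, and we prove it by the frequency splitting of Chemin and Xu \cite{CX}, arranged as by Rumin \cite{Ru}. The reduction to a fixed time by interpolation comes from \cite{FVV,FV}. Approximating solutions by functions with compact support in space-time, as in (c), is used in \cite{BG,K} to decouple Strichartz norms. The rate $J^{-s/d}$ is the one familiar from nonlinear wavelet approximation; compare \cite{BCK}.
\end{remark}

\begin{example}[Schr\"odinger propagator]
For $\LL(D)=\Delta$, $d=3$ and $s=1$, the estimate in (H4) holds for every admissible pair with $p>4$. The decomposition constructed below does not depend on $(p,q)$. We thus recover Keraani's theorem in the whole range $4<\tilde p\leq\infty$. The case $\tilde p=\infty$ was left open for general propagators in \cite[Remark 1.2]{FV}.
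\end{example}

\begin{example}[Wave and Dirac propagators]
Theorem \ref{thm:main} applies to all the examples in \cite{FV}. Since $p<q$ is not required, it also applies to the wave and massless Dirac propagators with $d=3$, $s=1/2$ and $p=q=4$. It then gives \eqref{eq:rate} for $\tilde p>4$. It says nothing about the norm $L^4_{t,x}$ itself, which involves further symmetries; see \cite{R}.
\end{example}

Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, with the argument described in (c) given in the Appendix.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $D_hf=h^{-\sigma}f(\cdot/h)$ and $T_yf=f(\cdot-y)$. By (H3) we have $e^{i\tau\LL(D)}D_h=D_he^{i\tau h^{-\alpha}\LL(D)}$, so the operator \eqref{eq:action} equals $e^{i\tau\LL(D)}T_yD_h$. Each factor is unitary on $\dot H^s$ and strongly continuous in its parameter. Composition makes $G$ a topological group, with
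\[
gg'=(hh',\,\tau+h^\alpha\tau',\,y+hy'),
\qquad
g^{-1}g'=\Big(\frac{h'}h,\,\frac{\tau'-\tau}{h^\alpha},\,\frac{y'-y}h\Big).
\]

\begin{definition}\label{def:orth}
We write $g_n\to\infty$ if $g_n=(h_n,\tau_n,y_n)$ leaves every compact subset of $G$, that is, if $h_n+h_n^{-1}+|\tau_n|+|y_n|\to\infty$. Two sequences $(g_n)$ and $(g_n')$ are \emph{orthogonal} along an infinite set $I\subset\N$ if $g_n^{-1}g_n'\to\infty$ along $I$.
\end{definition}

This relation is symmetric, because inversion is a homeomorphism of $G$. Condition \eqref{eq:ortog} says exactly that $(g^j_n)$ and $(g^m_n)$ are orthogonal. We use two facts about weak convergence in $\dot H^s$:
\begin{align}
g_n\to\infty,\quad f\in\dot H^s&\quad\Longrightarrow\quad g_nf\wto0,\label{eq:far}\\
g_n\to g\in G,\quad w_n\wto0&\quad\Longrightarrow\quad g_nw_n\wto0.\label{eq:near}
\end{align}
The first is Lemma \ref{lem:weak}. The second holds because $\langle g_nw_n,f\rangle=\langle w_n,g_n^{-1}f\rangle$ and $g_n^{-1}f$ converges in norm.

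Let $P_\lambda$ be the Fourier multiplier with symbol $\mathbf 1_{\{|\xi|\leq\lambda\}}$. Since $s<d/2$, the Cauchy-Schwarz inequality gives $\int_{|\xi|\leq\lambda}|\widehat f|\leq C\lambda^\sigma\|f\|$. Hence $P_\lambda f(x)$ is continuous in $(\lambda,x)$, and $\ell(f):=P_1f(0)$ defines a bounded linear map $\ell:\dot H^s\to\C^N$. Set
\[
[f]:=\sup_{g\in G}|\ell(g^{-1}f)| .
\]
This quantity is $G$-invariant, and $[f]\leq C\|f\|$. For $g=(\lambda^{-1},0,x)$ we have $\ell(g^{-1}f)=\lambda^{-\sigma}P_\lambda f(x)$, so
\begin{equation}\label{eq:low}
|P_\lambda f(x)|\leq\lambda^\sigma[f]
\qquad\text{for all }\lambda>0,\ x\in\R^d.
\end{equation}
The first proposition reduces \eqref{eq:rate} to a bound for $[R^J_n]$.

\begin{prop}\label{prop:refined}
Let $(\tilde p,\tilde q)$ be admissible, with $p<\tilde p\leq\infty$, and let $\kappa$ be as in \eqref{eq:rate}. Then, for all $f\in\dot H^s$,
\begin{equation}\label{eq:refined}
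\|Ef\|_{L^{\tilde p}_tL^{\tilde q}_x}\leq C\|f\|^{1-2\kappa}[f]^{2\kappa}.
\end{equation}
\end{prop}

\begin{proof}
We may assume $f\neq0$, so that $[f]>0$ by \eqref{eq:low}. Again by \eqref{eq:low},
\[
|f(x)-P_\lambda f(x)|\geq\frac{|f(x)|}2
\qquad\text{for }0<\lambda\leq\Lambda(x):=\Big(\frac{|f(x)|}{2[f]}\Big)^{1/\sigma}.
\]
Write $|\xi|^{2s}=\int_0^{|\xi|}2s\lambda^{2s-1}\,d\lambda$. The theorems of Tonelli and Plancherel give
\[
\|f\|^2=\int_{\R^d}\int_0^\infty|f(x)-P_\lambda f(x)|^2\,2s\lambda^{2s-1}\,d\lambda\,dx
\geq\frac14\int_{\R^d}|f(x)|^2\Lambda(x)^{2s}\,dx .
\]
Since $2+2s/\sigma=d/\sigma=2^*$, this reads
\begin{equation}\label{eq:sob}
\|f\|_{L^{2^*}}\leq2\|f\|^{1-2s/d}[f]^{2s/d}.
\end{equation}
The right-hand side does not change when $f$ is replaced by $e^{it\LL(D)}f$, so it also bounds $\|Ef\|_{L^\infty_tL^{2^*}_x}$. Now put $\theta=p/\tilde p$. By \eqref{eq:admis} we have $1/\tilde q=\theta/q+(1-\theta)/2^*$, and H\"older's inequality yields
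\[
\|Ef\|_{L^{\tilde p}_tL^{\tilde q}_x}
\leq\|Ef\|_{L^p_tL^q_x}^{\theta}\|Ef\|_{L^\infty_tL^{2^*}_x}^{1-\theta}.
\]
Together with (H4), this proves \eqref{eq:refined}.
\end{proof}

The second proposition constructs the decomposition.

\begin{prop}\label{prop:profiles}
Let $(u_n)$ and $M$ be as in Theorem \ref{thm:main}. A subsequence admits a decomposition satisfying \eqref{eq:ortog}, \eqref{eq:dec}, \eqref{eq:energy} and
\begin{equation}\label{eq:small}
\limsup_{n\to\infty}\,[R^J_n]\leq CMJ^{-1/2}\qquad\text{for all }J\geq1.
\end{equation}
\end{prop}

\begin{proof}
\emph{Choice of the profiles.} Put $I_0=\N$. Let $J\geq0$, and suppose that an infinite set $I_J\subset\N$ and sequences $(g^1_n),\dots,(g^J_n)$ in $G$, indexed by $\N$, have been chosen. Let $\PP_J$ be the set of all $U\in\dot H^s$ for which there are a sequence $(g_n)$ in $G$ and an infinite set $I\subset I_J$ such that, along $I$,
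\begin{equation}\label{eq:choice}
g_n^{-1}u_n\wto U
\qquad\text{and}\qquad
(g_n)\text{ is orthogonal to each of }(g^1_n),\dots,(g^J_n).
\end{equation}
This set is not empty: take $g_n=\big((n+1)\max\{1,h^1_n,\dots,h^J_n\},0,0\big)$ and use weak compactness. Its elements have norm at most $M$. We can therefore choose $U^{J+1}\in\PP_J$ with
\[
2\|U^{J+1}\|\geq\gamma_J:=\sup\{\|U\|:U\in\PP_J\}.
\]
Let $(g^{J+1}_n)$ and $I_{J+1}$ be a corresponding sequence and set in \eqref{eq:choice}. Then $\PP_{J+1}\subset\PP_J$, so $\gamma_J$ is nonincreasing in $J$.

From now on $n$ runs through a diagonal subsequence, which has all but finitely many of its terms in each $I_J$. By construction, \eqref{eq:ortog} holds and $(g^j_n)^{-1}u_n\wto U^j$ for every $j$. Define $R^J_n$ by \eqref{eq:dec}. Then \eqref{eq:far} gives
\begin{equation}\label{eq:zero}
(g^j_n)^{-1}R^J_n\wto0\qquad\text{for }1\leq j\leq J.
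\end{equation}

\smallskip
\emph{The energy.} Expand $\|u_n\|^2$ using \eqref{eq:dec}. The products $\langle g^j_nU^j,g^m_nU^m\rangle$ with $j\neq m$ tend to zero by \eqref{eq:far}, and the products $\langle g^j_nU^j,R^J_n\rangle$ tend to zero by \eqref{eq:zero}. This proves \eqref{eq:energy}. Since $\gamma_J\leq\gamma_{j-1}\leq2\|U^j\|$ for $1\leq j\leq J$, it follows that
\begin{equation}\label{eq:gamma}
J\gamma_J^2\leq4\sum_{j=1}^J\|U^j\|^2\leq4M^2 .
\end{equation}

\smallskip
\emph{The remainder.} Fix $J$, and choose $g_n\in G$ with $[R^J_n]\leq2|\ell(g_n^{-1}R^J_n)|$. Take a further subsequence, indexed by a set $I\subset I_J$, along which $[R^J_n]$ tends to its upper limit and $g_n^{-1}R^J_n$ has a weak limit $V$. Then
\[
\limsup_{n\to\infty}\,[R^J_n]\leq2|\ell(V)|\leq C\|V\|,
\]
and by \eqref{eq:gamma} it suffices to show that $\|V\|\leq\gamma_J$.

If $(g_n)$ is orthogonal along $I$ to each of $(g^1_n),\dots,(g^J_n)$, then \eqref{eq:dec} and \eqref{eq:far} give $g_n^{-1}u_n\wto V$ along $I$, so $V\in\PP_J$. Otherwise, for some $j\leq J$, the sequence $g_n^{-1}g^j_n$ converges in $G$ along an infinite subset of $I$. Along that subset, \eqref{eq:zero} and \eqref{eq:near} give
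\[
g_n^{-1}R^J_n=(g_n^{-1}g^j_n)\,(g^j_n)^{-1}R^J_n\wto0,
\]
so $V=0$. In both cases $\|V\|\leq\gamma_J$.
\end{proof}

By \eqref{eq:energy} we have $\limsup_n\|R^J_n\|\leq M$. Inserting this bound and \eqref{eq:small} into \eqref{eq:refined} gives \eqref{eq:rate}. This proves Theorem \ref{thm:main}, and hence Theorem \ref{thm:FV}.\qed

\appendix
\section{}\label{sec:appendix}

It remains to prove \eqref{eq:far}. Note that it was not used in Proposition \ref{prop:refined}.

\begin{lem}\label{lem:weak}
Under the assumptions of Theorem \ref{thm:main}, if $g_n\to\infty$ and $f\in\dot H^s$, then $g_nf\wto0$ in $\dot H^s$.
\end{lem}

\begin{proof}
Let $X=L^{\tilde p}_tL^{\tilde q}_x$, where $(\tilde p,\tilde q)$ is the admissible pair with $\tilde p=2p$. Both exponents are finite, so $C_c:=C_c(\R^{1+d};\C^N)$ is dense in $X$. By Proposition \ref{prop:refined}, $E:\dot H^s\to X$ is bounded, and by (H2) it is injective. For $g=(h,\tau,y)$, (H3) gives
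\[
E(gf)=\Gamma_gEf,
\qquad\text{where}\quad
(\Gamma_gv)(t,x):=h^{-\sigma}v\Big(\frac{t+\tau}{h^\alpha},\frac{x-y}h\Big),
\]
and $\Gamma_g$ is an isometry of $X$ by \eqref{eq:admis}. We claim that
\begin{equation}\label{eq:claim}
\iint(\Gamma_gv)\cdot\varphi\,dx\,dt\to0
\quad\text{as }g\to\infty,
\qquad\text{for all }v\in X,\ \varphi\in C_c .
\end{equation}
By density and H\"older's inequality we may assume $v\in C_c$. For every $t$, the function $\Gamma_gv(t,\cdot)$ is then bounded by $Ch^{-\sigma}$ and supported in a set of measure at most $Ch^d$. So the integral in \eqref{eq:claim} is $O(\min\{h^{-\sigma},h^{d-\sigma}\})$, uniformly in $(\tau,y)$. Since $0<\sigma<d$, this tends to zero as $h\to0$ or $h\to\infty$. If instead $h$ stays in a compact subset of $(0,\infty)$, the support of $\Gamma_gv$ stays within a bounded distance of $(-\tau,y)$, and the integral vanishes once $|\tau|+|y|$ is large. This proves \eqref{eq:claim}.

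Let $V$ be the weak limit of a subsequence of the bounded sequence $(g_nf)$. Since $E$ is bounded, \eqref{eq:claim} with $v=Ef$ gives $\iint EV\cdot\varphi=0$ for all $\varphi\in C_c$. Hence $EV=0$, and so $V=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCK} H. Bahouri, A. Cohen and G. Koch, \emph{A general wavelet-based profile decomposition in the critical embedding of function spaces}, Confluentes Math. \textbf{3} (2011), 387--411.

\bibitem{BG} H. Bahouri and P. G\'erard, \emph{High frequency approximation of solutions to critical nonlinear wave equations}, Amer. J. Math. \textbf{121} (1999), 131--175.

\bibitem{CX} J.-Y. Chemin and C.-J. Xu, \emph{Inclusions de Sobolev en calcul de Weyl-H\"ormander et champs de vecteurs sous-elliptiques}, Ann. Sci. \'Ecole Norm. Sup. \textbf{30} (1997), 719--751.

\bibitem{DS} G. Devillanova and S. Solimini, \emph{Some remarks on profile decomposition theorems}, Adv. Nonlinear Stud. \textbf{16} (2016), 795--805.

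\bibitem{FVV} L. Fanelli, L. Vega and N. Visciglia, \emph{Existence of maximizers for Sobolev-Strichartz inequalities}, Adv. Math. \textbf{229} (2012), 1912--1923.

\bibitem{FV} L. Fanelli and N. Visciglia, \emph{The lack of compactness in the Sobolev-Strichartz inequalities}, J. Math. Pures Appl. \textbf{99} (2013), 309--320; arXiv:1110.6602.

\bibitem{G} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. \textbf{3} (1998), 213--233.

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees}, S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1996--1997, Exp. IV, \'Ecole Polytechnique.

\bibitem{K} S. Keraani, \emph{On the defect of compactness for the Strichartz estimates of the Schr\"odinger equations}, J. Differential Equations \textbf{175} (2001), 353--392.

\bibitem{KV} R. Killip and M. Vi\c san, \emph{Nonlinear Schr\"odinger equations at critical regularity}, in Evolution Equations, Clay Math. Proc. \textbf{17}, Amer. Math. Soc., 2013.

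\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, I}, Rev. Mat. Iberoamericana \textbf{1} (1985), 145--201.

\bibitem{PP} G. Palatucci and A. Pisante, \emph{Improved Sobolev embeddings, profile decomposition, and concentration-compactness for fractional Sobolev spaces}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 799--829.

\bibitem{R} J. Ramos, \emph{A refinement of the Strichartz inequality for the wave equation with applications}, Adv. Math. \textbf{230} (2012), 649--698.

\bibitem{Ru} M. Rumin, \emph{Spectral density and Sobolev inequalities for pure and mixed states}, Geom. Funct. Anal. \textbf{20} (2010), 817--844.

\bibitem{Sa} D. Samuelian, \emph{On blow-up dynamics for the nonlinear wave equation and the harmonic map heat flow}, Ph.D. thesis, EPFL, 2026; arXiv:2611.06959.

\bibitem{ST} I. Schindler and K. Tintarev, \emph{An abstract version of the concentration compactness principle}, Rev. Mat. Complut. \textbf{15} (2002), 417--436.

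\bibitem{S} S. Solimini, \emph{A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{12} (1995), 319--337.

\bibitem{T} T. Tao, \emph{Compactness and Contradiction}, Amer. Math. Soc., 2013.

\bibitem{V} M. Vi\c san, \emph{Dispersive equations}, in H. Koch, D. Tataru and M. Vi\c san, Dispersive Equations and Nonlinear Waves, Oberwolfach Seminars \textbf{45}, Birkh\"auser, 2014.

\end{thebibliography}

\end{document}
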